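\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*), ref=(\alph*), itemsep=0em}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
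\newcommand{\sC}{\mathsf{C}}
\newcommand{\sigmahat}{\widehat{\sigma}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Wild divisors on secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of the $r$-th secant variety to a Segre product of
at least three sufficiently large factors has exponentially many irreducible
components of codimension one. The components that we construct are
\emph{wild}: a general point has border rank $r$, but its cactus rank is at
least $(1+c)r$ for an absolute constant $c>0$.

Consequently, the concise secant varieties of Jagie{\l}{\l}a and Jelisiejew
contain exponentially many divisors that are invisible to the Hilbert scheme
of points and, for three factors, also to the Quot scheme. Every projective
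resolution of these varieties has Picard rank at least exponential in $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\ldots,V_d$ be complex vector spaces, where $d\geq 3$, and let
$\sigma_r^{\circ}\subseteq \PP(V_1\otimes\ldots\otimes V_d)$ be the set of
tensors of rank at most $r$. The $r$-th secant variety to the Segre embedding
and its \emph{boundary} are
\begin{equation}\label{eq:secant}
  \sigma_r=\overline{\sigma_r^{\circ}},\qquad
  \partial\sigma_r=\overline{\sigma_r\setminus\sigma_r^{\circ}}.
\end{equation}
The boundary accounts for the whole difference between rank and border rank.
Its points have been listed only for small $r$, see~\cite{BL, JLP}. For many
purposes one would be content with less. The canonical class, the class group
and the extension of functions to the normalisation of $\sigma_r$ are all
decided in codimension one. This leads to two questions:
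\begin{itemize}
  \item how many divisors does the closure in~\eqref{eq:secant} add?
  \item can their general points be described by finite schemes?
\end{itemize}
One divisor is classical. It arises when two of the $r$ points collide, so
that a secant line becomes a tangent line. For sufficiently positive
embeddings, finite schemes describe the entire boundary~\cite{BB14}. For the
Segre embedding they do not, because of the \emph{wild} tensors, whose
smoothable rank exceeds their border rank~\cite{BB15, HMV}. An extreme case is
that of concise tensors of border rank $r$ in $\CC^r\otimes\CC^r\otimes\CC^r$
which are \emph{$1$-degenerate}, that is, have no invertible slice in any
direction. They first occur for $r=5$, where they form finitely many orbits,
none of which is a divisor~\cite{JLP}.

When $\dim V_i\geq r$ for all $i$, the variety $\sigma_r$ is the orbit closure
of the unit tensor. The first question is then a case of the problem, raised in
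geometric complexity theory, of describing the boundary components of orbit
closures~\cite{BLMW, BI}. For comparison, the orbit of the $3\times 3$
determinant has two boundary components~\cite{HL}.

Recently, Jagie{\l}{\l}a and Jelisiejew~\cite{JJ} constructed the
\emph{concise secant variety} $\rho\colon c\sigma_r\to\sigma_r$, a projective
variety whose points carry tensors of minimal border rank. For $r\leq 4$ they
describe it locally by Hilbert and Quot schemes of points. In this way they
resolve $\sigma_4\subseteq\PP(\CC^4\otimes\CC^4\otimes\CC^4)$ by a variety
with Picard group $\ZZ^7$. For large $r$ the singularities of Hilbert schemes
are themselves complicated, see for example~\cite{Er}. One might still hope
that these schemes govern $c\sigma_r$ away from codimension two, and that the
list of boundary divisors stays short. We show that neither is the case.

\subsection{Overview of results}

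\begin{theorem}[\S\ref{ssec:formats}]\label{thm:main}
There are constants $c>0$ and $r_0$ with the following property. Let $d\geq 3$,
$r\geq r_0$ and $\dim V_i\geq r$ for all $i$. Then $\partial\sigma_r$ has at
least $2^{cr}$ irreducible components $E$ such that
\begin{enumerate}
  \item $E$ has codimension one in $\sigma_r$,
  \item a general tensor in $E$ is concise in a subspace of the form
    $(\CC^r)^{\otimes d}$, and its cactus rank, hence also its rank, is at
    least $(1+c)r$,
  \item if $d=3$, then all slices of all tensors in $E$ have rank at most
    $(1-c)r$.
\end{enumerate}
\end{theorem}

We are not aware of an earlier example of a divisor of $1$-degenerate concise
tensors, nor of an earlier superpolynomial lower bound for the number of
boundary components. The proof gives $c=2^{-61}$ and $r_0=2^{66}$. These values
come from a crude probabilistic estimate, which we have not optimised.

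The argument has four steps.
\begin{enumerate}
  \item A grading of the three factors yields a family of degenerations of the
    unit tensor. Three conditions of linear algebra guarantee that this family
    is a divisor, see Proposition~\ref{prop:criterion}.
  \item To a word $w$ of length $L$ in two letters we associate a graded
    $3\times L\times L$ tensor with the least possible stabiliser,
    see~\S\ref{ssec:words}.
  \item We place its grading inside a unit tensor of size $O(L)$, next to a
    zero block of bounded size, see~\S\ref{ssec:seeds}. The zero block makes
    the degeneration rigid. In a Fourier basis, this amounts to the
    connectedness of a hypercube with a few vertices removed,
    see~\S\ref{ssec:fourier}.
  \item The word can be read off from a general tensor of the resulting
    divisor, so that different words give different divisors,
    see~\S\ref{ssec:reading}.
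\end{enumerate}
The use of gradings to produce and to count deformations is classical. It
underlies Pinkham's deformations of negative weight~\cite{Pi} and Jelisiejew's
construction of elementary components of Hilbert schemes~\cite{Je}. Aluffi and
Faber~\cite{AF} study limits along one-parameter subgroups to describe the
boundaries of orbits of plane curves. Our first step is in the spirit of these
works. The main work lies in finding many gradings to which it applies.

\subsection{Consequences for concise secant varieties}

Pairs consisting of a smoothable Gorenstein scheme of degree $r$ and a tensor
in its span form, under nondegeneracy assumptions, an open subset of
$c\sigma_r$, see~\cite[Theorem~1.7]{JJ}. We call it the \emph{Hilbert locus}.
For $d=3$, the larger \emph{Quot locus} consists of the points whose tensor has
an invertible slice, and so is the multiplication tensor of a
module~\cite[\S3.6]{JJ}.

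\begin{corollary}[\S\ref{ssec:picard}]\label{cor:concise}
Under the assumptions of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
  \item\label{it:invisible} The variety $c\sigma_r$ contains at least $2^{cr}$
    prime divisors disjoint from the Hilbert locus. For $d=3$ they are also
    disjoint from the Quot locus.
  \item\label{it:picard} The class group of every normal projective variety
    with a birational morphism to $\sigma_r$ has rank at least $2^{cr}$. In
    particular, every projective resolution of $\sigma_r$ or of $c\sigma_r$ has
    Picard rank at least $2^{cr}$.
\end{enumerate}
\end{corollary}

\subsection{Open problems}

\subsubsection{The first wild divisor}
What is the least $r$ for which the $1$-degenerate concise tensors fill a divisor in
$\sigma_r\subseteq\PP(\CC^r\otimes\CC^r\otimes\CC^r)$? For a given grading, the
assumptions of Proposition~\ref{prop:criterion} are three rank computations, so
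a computer search is possible.

\subsubsection{Small factors}
Lower bounds on border rank concern the range $\dim V_i<r$, where $\rho$ may
contract divisors. Theorem~\ref{thm:main} does not cover this range and gives
no new lower bound on border rank. Does the number of boundary divisors remain
exponential there?

\smallskip
We work over $\CC$ in the whole paper.

\section{Divisors from gradings}\label{sec:criterion}

Let $X,Y,Z$ be $\ZZ$-graded vector spaces of dimension $r$. The degree of a
homogeneous vector is called its \emph{weight} and is denoted by $\wt$. We view
tensors as trilinear forms, that is, as elements of
\[
  \cT=(X\otimes Y\otimes Z)^{\vee}=\bigoplus_j\cT_j,
\]
where $\cT_j$ consists of the forms supported on homogeneous triples of total
weight $j$. The components of $T\in\cT$ are denoted by $T_j$. Symbols such as
$X_{\leq j}$ and $\cT_{>j}$ denote the corresponding sums of graded pieces. A
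\emph{slice} of $T$ is a bilinear form obtained by fixing one argument, and $T$
is \emph{concise} if every nonzero argument gives a nonzero slice.

Let $G=\GL(X)\times\GL(Y)\times\GL(Z)$. Let $\cO\subseteq\cT$ be the orbit of
the unit tensor $\sum_{i=1}^r x_iy_iz_i$. It has dimension $3r^2-2r$ and its
closure is the cone $\sigmahat_r$ over $\sigma_r$. For
$\xi=(\xi_X,\xi_Y,\xi_Z)$ in $\fg=\End X\oplus\End Y\oplus\End Z$ put
\[
  (\xi T)(x,y,z)=T(\xi_Xx,y,z)+T(x,\xi_Yy,z)+T(x,y,\xi_Zz),
\]
so that $\fg T$ is the tangent space to the orbit of $T$. We say that $\xi$ has
\emph{degree} $e$ if it raises weights by $e$. In this case
$\xi\cT_j\subseteq\cT_{j-e}$. Let $\fn\subseteq\fg$ be spanned by the elements
of positive degree.

\begin{proposition}[Divisor criterion]\label{prop:criterion}
Let $h$ be an integer and let $U\in\cO\cap\cT_{\leq h}$. Assume that
\begin{enumerate}
  \item\label{it:transversal} the projection $\fg U\to\cT_{>h}$ is surjective,
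  \item\label{it:rigid} $\dim(\fg U\cap\cT_{<h})\leq\dim\fn+1$,
  \item\label{it:free} the map $\fn\to\cT$, $\xi\mapsto\xi U_h$, is injective.
\end{enumerate}
Then for every sufficiently small open neighbourhood $\cZ$ of $U$ in
$\cO\cap\cT_{\leq h}$, the constructible set
\[
  E^{\circ}=G\cdot\{T_h+v\ |\ T\in\cZ,\ v\in\cT_{>h}\}
\]
is irreducible, lies in $\sigmahat_r$ and has dimension at least $\dim\cO-1$.
\end{proposition}

\begin{proof}
By~\ref{it:transversal}, the projection $\cO\to\cT_{>h}$ is smooth near $U$.
Hence a small neighbourhood $\cZ$ of $U$ in its zero fibre is smooth and
irreducible, with tangent space $\fg U\cap\cT_{\leq h}$ at $U$. It follows that
$E^{\circ}$ is irreducible.

Take $T\in\cZ$ and $v=\sum_{j>h}v_j$. By smoothness, the arc
$\sum_{j>h}t^{j-h}v_j$ lifts to a formal arc $T(t)$ in $\cO$ with $T(0)=T$. The
tensor $\sum_j t^{h-j}T(t)_j$ is obtained from $T(t)$ by rescaling the graded
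pieces of $X,Y,Z$. Its limit at $t=0$ is $T_h+v$. Thus
$E^{\circ}\subseteq\sigmahat_r$.

Consider the differential of the parameterisation
$G\times\cZ\times\cT_{>h}\to\cT$ at $(1,U,0)$. Its image contains
$\cT_{>h}$, the projection of $\fg U\cap\cT_{\leq h}$ to $\cT_h$, and
$\fn U_h\subseteq\cT_{<h}$. The sum of these three spaces is direct and its
dimension is
\[
  \dim\cT_{>h}+\bigl(\dim\cO-\dim\cT_{>h}-\dim(\fg U\cap\cT_{<h})\bigr)+\dim\fn
  \geq\dim\cO-1.\qedhere
\]
\end{proof}

\begin{example}[The tangential divisor]
Let $r=2$ and let each of $X,Y,Z$ have weights $0$ and $1$, with coordinates
indexed by weight. The form
$U=x_0y_1z_1+x_1y_0z_1+x_1y_1z_0+x_0y_0z_0$ lies in $\cO\cap\cT_{\leq 2}$. Here
$\fg U=\cT$ and $\dim\cT_{<2}=4=\dim\fn+1$. The space $\fn U_2$ equals $\cT_1$,
so it is three-dimensional. The criterion applies, and the closure of
$E^{\circ}$ is the tangential hypersurface of $\PP^1\times\PP^1\times\PP^1$.
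\end{example}

\section{Gradings from words}\label{sec:words}

In this section and in~\S\S\ref{ssec:reading}--\ref{ssec:divisors} we fix
\[
  n=60,\qquad \kappa=n+2,\qquad L\geq\kappa,\qquad q=\kappa+L,\qquad r=2^nL.
\]

\subsection{Words and chain tensors}\label{ssec:words}

A \emph{word} is a sequence $w=(w_1,\ldots,w_L)\in\{1,2\}^L$ that begins with
$1,1,1,2$. There are $2^{L-4}$ words. For a word $w$ put
\[
  \beta_m=w_1+\ldots+w_m\quad(0\leq m\leq L),\qquad K=\beta_L,\qquad h=2K.
\]
Let $A',B',C'$ be graded vector spaces with the following bases:
\begin{equation}\label{eq:weights}
\begin{array}{lll}
  A'\colon & a_0,a_1,a_2, & \wt a_i=K-i,\\
  B'\colon & b_1,\ldots,b_L, & \wt b_m=\beta_m,\\
  C'\colon & c_0,\ldots,c_{L-1}, & \wt c_m=K-\beta_m.
\end{array}
\end{equation}
Within each space the weights are distinct and lie between $1$ and $K$. A
\emph{chain tensor} is a trilinear form on $A'\times B'\times C'$ supported on
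triples of total weight $h$. Write $\wt$ also for the operator that multiplies
a homogeneous vector by its weight. Every chain tensor is annihilated by the
three-dimensional space of triples
\begin{equation}\label{eq:trivial}
  (\tau\wt+\alpha_1,\ \tau\wt+\alpha_2,\ \tau\wt+\alpha_3),\qquad
  \tau h+\alpha_1+\alpha_2+\alpha_3=0.
\end{equation}

\begin{lemma}\label{lem:chain}
The annihilator of a general chain tensor in
$\End A'\oplus\End B'\oplus\End C'$ is the space~\eqref{eq:trivial}.
\end{lemma}

\begin{proof}
By semicontinuity, one example is enough. We write it as a matrix $M$ of linear
forms in the coordinates $x_0,x_1,x_2$ on $A'$, with rows
$c_0,\ldots,c_{L-1}$ and columns $b_1,\ldots,b_L$:
\[
  M=\begin{bmatrix}
    x_1 & x_2 & & & \\
    x_0 & x_1 & & & \\
     & x_0 & x_{w_3} & & \\
     & & \ddots & \ddots & \\
     & & & x_0 & x_{w_L}
  \end{bmatrix},\qquad
  \det M=(x_1^2-x_0x_2)\prod_{m=3}^{L}x_{w_m}.
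\]
Let $\xi$ annihilate $M$. The derivation of $\CC[x_0,x_1,x_2]$ induced by the
first component of $\xi$ rescales $\det M$, hence it rescales each of the
irreducible factors $x_1$, $x_2$ and $x_1^2-x_0x_2$. If it multiplies $x_1,x_2$
by $f_1,f_2$, then it sends $x_0$ to $(2f_1-f_2)x_0$. After subtracting an
element of~\eqref{eq:trivial}, we may therefore assume that the first component
of $\xi$ is zero.

Now $\xi$ amounts to a pair of constant matrices $P,Q$ with $MP=QM$, and we may
assume that it is homogeneous. In degree zero, $P$ and $Q$ are diagonal. The
support of $M$ is connected, so they are equal scalars, and $\xi$ lies
in~\eqref{eq:trivial}.

Suppose that $\xi\neq0$ has nonzero degree. The matrix $M$ is generically
invertible, so $P$ and $Q$ are conjugate, and they are nonzero and nilpotent.
Since the weights are distinct, $\ker P$ and $\im P$ are spanned by basis
vectors. Moreover, $M$ maps them to $\ker Q$ and $\im Q$, respectively. Hence
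each of them is given by a nonempty proper set $J$ of columns whose nonzero
entries occupy only $|J|$ rows. These must be the rows of the diagonal entries
of the columns in $J$. Thus $m\in J$ implies $m+1\in J$ for $m<L$, and $2\in J$
implies $1\in J$. So $J=\{k,\ldots,L\}$ for some $k\geq3$.

The pair $(P,Q)$ identifies the matrix induced by $M$ on $B'/\ker P$ with the
matrix induced on $\im P$. The determinant of the former is divisible by
$x_1^2-x_0x_2$, while that of the latter is a monomial. This is a
contradiction.
\end{proof}

\subsection{Seeds}\label{ssec:seeds}

Let $R=\CC^r$ with coordinatewise multiplication, and let $\tr{x}$ be the sum
of the coordinates of $x\in R$. We take $X=Y=Z=R$ and
\[
  U(x,y,z)=\tr{xyz}.
\]
Let $\fs\subseteq\fg$ consist of the triples of multiplication operators by
elements $u_X,u_Y,u_Z\in R$ with $u_X+u_Y+u_Z=0$. We have $\fs U=0$. The
gradings of $X,Y,Z$ will be generated by their parts of positive weight, which
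we choose first.

\begin{definition}
A \emph{seed} for the word $w$ consists of three lists
$\mathbf a,\mathbf b,\mathbf c$ of vectors of $R$, with assigned weights. Each
list contains the vectors named in the corresponding row of~\eqref{eq:weights},
and $\kappa$ further vectors of weight $h$, called \emph{anchors}. We require
that
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
  \item\label{S1} the products $ab$, for $a\in\mathbf a$ and $b\in\mathbf b$,
    are linearly independent,
  \item\label{S2} $\tr{abc}=0$ for all $a\in\mathbf a$, $b\in\mathbf b$,
    $c\in\mathbf c$ of total weight greater than $h$.
\end{enumerate}
\end{definition}

For fixed $\mathbf a,\mathbf b$ satisfying~\ref{S1}, the numbers $\tr{abc}$ are
independent linear functions of $\mathbf c$. Hence the seeds form a vector
bundle over an open subset of an affine space, and so an \emph{irreducible}
variety. For the same reason, the values $\tr{abc}$ on triples of total weight
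$h$ form a general chain tensor when the seed is general.

Let $A,B,C$ be the spans of the three lists and let
$A^{\circ},B^{\circ},C^{\circ}$ be the spans of their anchors. A pair of
vectors from two different lists is \emph{anchored} if at least one of them is
an anchor. Put
\[
  X^{+}=\{x\in R\ |\ \tr{xbc}=0\text{ for all anchored pairs }
  (b,c)\in\mathbf b\times\mathbf c\},
\]
and define $Y^{+},Z^{+}$ symmetrically. By~\ref{S2} we have
$A\subseteq X^{+}$, $B\subseteq Y^{+}$ and $C\subseteq Z^{+}$.

We will need to solve the following linear system in $\xi\in\fg$:
\begin{equation}\label{eq:system}
  \xi U\text{ vanishes on }\quad A^{\circ}\times Y^{+}\times Z^{+},\quad
  X^{+}\times B^{\circ}\times Z^{+},\quad X^{+}\times Y^{+}\times C^{\circ}.
\end{equation}
Let $\fk\subseteq\fg$ consist of those $\xi$ for which there is a scalar
$\theta$ such that
\begin{equation}\label{eq:k}
  (\xi_X+\theta)X^{+}\subseteq A,\qquad(\xi_X-2\theta)A^{\circ}=0,
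\end{equation}
and the same holds, with the same $\theta$, on the other two factors. Elements
of $\fk$ solve~\eqref{eq:system}. Indeed, for
$(x,y,z)\in A^{\circ}\times Y^{+}\times Z^{+}$ we have $\tr{xBz}=\tr{xyC}=0$,
so that $(\xi U)(x,y,z)=(2\theta-\theta-\theta)\tr{xyz}=0$. The other two cases
are symmetric.

\begin{proposition}[General seeds]\label{prop:seed}
A general seed has the following properties.
\begin{enumerate}[label=(G\arabic*), ref=(G\arabic*)]
  \item\label{G1} The products $ac$, for $a\in\mathbf a$ and $c\in\mathbf c$,
    are linearly independent. So are the products $bc$ of anchored pairs,
    together with $b_Lc_0$.
  \item\label{G2} Every nonzero vector of $A^{\circ}$, $B^{\circ}$ or
    $C^{\circ}$ has at least $r/\kappa$ nonzero coordinates.
  \item\label{G3} We have $\{x\in X^{+}\ |\ \tr{xB^{\circ}Z^{+}}=0\}=A$, and
    the same holds after cyclically permuting the factors.
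  \item\label{G4} The space of solutions of~\eqref{eq:system} is $\fs+\fk$.
\end{enumerate}
\end{proposition}

\subsection{The Fourier seed}\label{ssec:fourier}

In this section we prove Proposition~\ref{prop:seed}. Condition~\ref{G1} is
open. Where it holds, each list is linearly independent and all the spaces
introduced above, including $\fk$, form vector bundles. On this locus
\ref{G2} is open. Conditions~\ref{G3} and~\ref{G4} assert the exactness of
complexes of vector bundles, so they are open as well. By irreducibility, it is
enough to exhibit one seed with all four properties.

\subsubsection{Construction}
Let $H=\mathbb F_2^n$. Choose $3\kappa+5$ \emph{marked} elements of $H$: three
groups of $\kappa$ elements and five further ones. We require that
\begin{itemize}
  \item no nonempty subfamily of at most six marked elements sums to zero,
  \item in each of the three groups, the first $n+1$ elements are affinely
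    independent.
\end{itemize}
For a uniformly random choice, the second condition holds with probability
$\prod_{i=1}^n(1-2^{-i})^3>4^{-3}$. The first fails with probability at most
$191^6\cdot2^{-60}<10^{-4}$. Hence a choice exists. By the first condition, an
element of $H$ is a sum of at most three distinct marked elements in at most
one way.

Let $\Gamma=H\times\ZZ/L$, a group of order $r$. We define subsets
$\sA,\sB,\sC\subseteq\Gamma$. Each of them receives one of the three groups as
its anchors. The first $n+1$ elements of the group get second coordinate $0$
and the last one gets second coordinate $1$. With $e_1,\ldots,e_5$ denoting
the remaining marked elements, we add
\[
  \{e_1,e_2,e_3\}\times\{0\}\text{ to }\sA,\qquad
  \{e_4\}\times\ZZ/L\text{ to }\sB,\qquad
  \{e_5\}\times\ZZ/L\text{ to }\sC.
\]
Identify $R$ with the algebra of functions on the dual group of $\Gamma$. It
has a basis of characters $\chi_g$, for $g\in\Gamma$. We have
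$\chi_g\chi_{g'}=\chi_{g+g'}$, while $\tr{\chi_0}=r$ and $\tr{\chi_g}=0$ for
$g\neq0$. Let $\mathbf a,\mathbf b,\mathbf c$ consist of the characters indexed
by $\sA,\sB,\sC$, with the non-anchors labelled in any order.

All sums $a+b$ with $a\in\sA$, $b\in\sB$ are distinct, and so are all sums
$a+c$. The sums $b+c$ of anchored pairs are distinct from each other and from
the remaining sums $b+c$. Finally, $0\notin\sA+\sB+\sC$. Thus we have a seed
and it satisfies~\ref{G1}.

Let $x\neq0$ be a combination of $\kappa$ characters, with $k$ nonzero
coordinates. Each Fourier coefficient of $x$ has modulus at most
$(k/r)\max|x|$. Hence $\max|x|\leq\kappa(k/r)\max|x|$, which gives~\ref{G2}.
This is the usual uncertainty principle.

The space $X^{+}$ is spanned by the characters $\chi_x$ such that $-x$ is not
the sum of an anchored pair from $\sB\times\sC$. The spaces $Y^{+},Z^{+}$ have
similar descriptions. The next lemma says that few translates by anchors are
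excluded in this way.

\begin{lemma}\label{lem:two}
Let $\mathsf P,\mathsf Q$ be two different sets among $\sA,\sB,\sC$ and let
$g\in\Gamma\setminus\mathsf Q$. At most two anchors $p\in\mathsf P$ satisfy
$p+g\in\mathsf P+\mathsf Q$.
\end{lemma}

\begin{proof}
Suppose that $p+g=p'+g'$, where $p'\in\mathsf P$ and $g'\in\mathsf Q$. Then
$p'\neq p$, since $g\notin\mathsf Q$. No other element of $\mathsf P$ has the
same image in $H$ as the anchor $p$. Hence the image of $g$ in $H$ is the sum
of three distinct marked elements, namely the images of $p,p',g'$. This triple
is determined by $g$ and only two of its members come from $\mathsf P$.
\end{proof}

For $g\notin\sA$, the lemma gives an anchor $b\in\sB$ with
$\chi_{-g-b}\in Z^{+}$. The number $\tr{x\chi_b\chi_{-g-b}}$ is $r$ times the
coefficient of $\chi_g$ in $x$. So $\tr{xB^{\circ}Z^{+}}=0$ forces $x\in A$.
The other two factors are treated in the same way, and we obtain~\ref{G3}.

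\subsubsection{Proof of~\ref{G4}}
Decompose $\xi$ according to the shifts $s\in\Gamma$. The component of shift
$s$ is given by three functions $f_X,f_Y,f_Z\colon\Gamma\to\CC$, with
$\xi_X\chi_g=f_X(g)\chi_{g-s}$ and similarly for $Y$ and $Z$. It contributes to
$(\xi U)(\chi_x,\chi_y,\chi_z)$ only if $x+y+z=s$, and then it contributes
$r(f_X(x)+f_Y(y)+f_Z(z))$. So the system~\eqref{eq:system} splits, and we may
assume that $\xi$ has a single shift $s$.

Form a bipartite graph on two copies of $\Gamma$, joining a left vertex $y$ to
a right vertex $z$ by an edge labelled $a$ whenever $a\in\sA$ is an anchor and
$a+y+z=s$. Call $y$ \emph{deleted} if $\chi_y\notin Y^{+}$, and call $z$
\emph{deleted} if $\chi_z\notin Z^{+}$. The first part of~\eqref{eq:system}
says that
\begin{equation}\label{eq:edge}
  f_X(a)+f_Y(y)+f_Z(z)=0
\end{equation}
for every edge with no deleted endpoint. Call an undeleted vertex \emph{active}
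if $y-s\notin\sB$, respectively $z-s\notin\sC$. If $y-s\in\sB$, then all
neighbours of $y$ are deleted, and similarly for $z$. So an undeleted neighbour
of an undeleted vertex is active. By Lemma~\ref{lem:two}, an active vertex has
at most two deleted neighbours.

Keep for a moment only the edges labelled by the first $n+1$ anchors. The graph
splits into $L$ \emph{layers}, indexed by the second coordinate $\ell$ of $y$.
By affine independence, each layer is the graph of the $(n+1)$-dimensional
cube. It contains at most $(\kappa+3)^2$ deleted vertices on each side. We use
two standard facts about the cube, both proved by induction on the dimension:
\begin{itemize}
  \item a nonempty subgraph with all degrees at least $k$ has at least $2^k$
    vertices,
  \item a set of vertices is joined to its complement by at least as many edges
    as there are vertices in the smaller of the two.
\end{itemize}
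By the first fact, each connected component of the graph induced on the active
vertices of a layer has at least $2^{n-1}$ vertices. If there were two
components, then by the second fact at least $2^{n-1}$ edges would leave each
of them. All such edges end in deleted vertices, but
$2(\kappa+3)^2(n+1)<2^{n-1}$. So the active vertices of each layer induce a
connected graph.

Let $a\neq a'$ be among the first $n+1$ anchors. The edges with these labels
split a layer into $2^{n-1}$ squares, and one of them has no deleted vertex.
The alternating sum of~\eqref{eq:edge} around this square gives
$2f_X(a)=2f_X(a')$. Let $\nu_X$ be the common value of $f_X$ on these anchors.
By connectedness, on the active vertices of the $\ell$-th layer we have
$f_Y=\gamma_\ell$ and $f_Z=-\nu_X-\gamma_\ell$, for some constant
$\gamma_\ell$.

The last anchor $a^*$ matches the left side of the $\ell$-th layer with the
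right side of the $(\ell+1)$-st. One of these $2^n$ edges has no deleted
endpoint, so that $f_X(a^*)-\nu_X=\gamma_{\ell+1}-\gamma_\ell$. Summing over
$\ell\in\ZZ/L$, we find that $f_X(a^*)=\nu_X$ and that $\gamma_\ell$ does not
depend on $\ell$.

The same argument applies to the other two parts of~\eqref{eq:system}.
Altogether, $f_X$ has a constant value $\nu_X$ on the anchors of $\sA$ and a
constant value $\mu_X$ on the set $\{x\ |\ \chi_x\in X^{+},\ x-s\notin\sA\}$.
The same holds for $f_Y$ and $f_Z$, and
\[
  \nu_X+\mu_Y+\mu_Z=\mu_X+\nu_Y+\mu_Z=\mu_X+\mu_Y+\nu_Z=0.
\]
Triples of constant functions with sum zero give elements of $\fs$. After
subtracting one of them, we may assume that $\mu_X=\mu_Y=\mu_Z=-\theta$ for
some $\theta$. Then $\nu_X=\nu_Y=\nu_Z=2\theta$. If $s=0$, this is
exactly~\eqref{eq:k}. If $s\neq0$, then at most two anchors $a\in\sA$ satisfy
$a-s\in\sA$, by the uniqueness of sums of marked elements. Any other anchor
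gives $\nu_X=\mu_X$. So $\theta=0$ and~\eqref{eq:k} holds again. This
proves~\ref{G4} and Proposition~\ref{prop:seed}.\qed

\subsection{The grading of a seed}\label{ssec:grading}

Fix a general seed for $w$. We grade $X=R$ as follows.
\begin{itemize}
  \item The vectors of $\mathbf a$ keep their weights. They span $X_{>0}=A$.
  \item The space $X_0$ is any complement of $A$ in $X^{+}$.
  \item By~\ref{G1}, we can choose vectors $x_{bc}$, indexed by the anchored
    pairs in $\mathbf b\times\mathbf c$, which are dual to the products $bc$
    under the pairing $(x,x')\mapsto\tr{xx'}$. They span a complement of
    $X^{+}$. We give $x_{bc}$ the weight $h-\wt b-\wt c$, which is negative.
\end{itemize}
The spaces $Y$ and $Z$ are graded symmetrically. Thus $X_{\geq0}=X^{+}$ and
$X_h=A^{\circ}$, while all weights other than $h$ are at most $K=h/2$. We
identify $A',B',C'$ with the spans of the non-anchors in the three lists.

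Call a triple of homogeneous basis vectors \emph{heavy} if its total weight
exceeds $h$. At least two members of a heavy triple have positive weight. If
exactly two do, then their weights sum to more than $h$, so they form an
anchored pair.

\begin{lemma}\label{lem:transversal}
We have $U\in\cT_{\leq h}$, and the projection $\fg U\to\cT_{>h}$ is
surjective.
\end{lemma}

\begin{proof}
The form $U$ vanishes on heavy triples of seed vectors by~\ref{S2}. Let $(b,c)$
be an anchored pair and let $x$ be a basis vector of weight at most zero. Then
$\tr{xbc}\neq0$ only for $x=x_{bc}$, and this triple has total weight $h$. By
symmetry, $U$ vanishes on all heavy triples.

Now prescribe arbitrary values on the heavy triples. Take $\xi_X$ and $\xi_Y$
to be zero on the seed vectors. By~\ref{S1}, we can choose $\xi_Zc$ for
$c\in\mathbf c$ so that $\xi U$ has the prescribed values on the heavy triples
of seed vectors. Every other heavy triple contains exactly one basis vector of
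weight at most zero, say $x\in X$. The products of anchored pairs are linearly
independent, so we can choose $\xi_Xx$ to obtain the prescribed values on all
heavy triples containing $x$. This choice affects no other heavy triple.
\end{proof}

\section{Wild divisors}\label{sec:wild}

\subsection{Reading the word from a tensor}\label{ssec:reading}

We keep the grading of~\S\ref{ssec:grading}. The following open conditions
allow us to recover it from a tensor.

\begin{definition}
A form $F\in\cT_h$ is \emph{legible} if it satisfies the conditions below,
where the first two are required for each of the three factors.
\begin{enumerate}[label=(L\arabic*), ref=(L\arabic*)]
  \item\label{L1} For nonzero $x\in X_h$, the slice $F(x,-,-)$ has rank greater
    than $2q$ on $Y_0\times Z_0$.
  \item\label{L2} For nonzero homogeneous $x\in X$, the slice $F(x,-,-)$ is
    nonzero on $Y_{\geq0}\times Z_{\geq0}$.
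  \item\label{L3} The numbers $F(a_0,b_m,c_m)$, for $1\leq m<L$, and
    $F(a_{w_m},b_m,c_{m-1})$, for $1\leq m\leq L$, are nonzero.
  \item\label{L4} The functionals $F(-,b_L,c_0)$, $F(a_0,-,c_0)$ and
    $F(a_0,b_L,-)$ are nonzero on $X_0$, $Y_0$ and $Z_0$, respectively.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:legible}
The form $U_h$ is legible.
\end{lemma}

\begin{proof}
Each list has at most $q\leq2L$ members, so each of $X_0,Y_0,Z_0$ has
codimension at most $(2\kappa+1)q$. By~\ref{G2}, the rank in~\ref{L1} is at
least $r/\kappa-2(2\kappa+1)q$, which exceeds $2q$. Condition~\ref{L3} holds
because $U_h$ restricts to a general chain tensor. By~\ref{G1}, the functional
$x\mapsto\tr{xb_Lc_0}$ is nonzero on $X^{+}$. It vanishes on $A$ by~\ref{S2},
so it is nonzero on $X_0$. The other two cases of~\ref{L4} follow in the same
way from~\ref{G1} and~\ref{S1}.

It remains to check~\ref{L2}. In positive weights it follows from~\ref{L1}
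and~\ref{L3}. In negative weights it follows from the definition of the vectors
$x_{bc}$. For nonzero $x\in X_0$, condition~\ref{G3} gives
$\tr{xB^{\circ}Z^{+}}\neq0$. As $\tr{xB^{\circ}C}=0$, we get
$\tr{xB^{\circ}Z_0}\neq0$, and these triples have total weight $h$.
\end{proof}

\begin{proposition}[Reconstruction]\label{prop:reading}
Let $T\in\cT_{\geq h}$ and assume that $T_h$ is legible. Then the word $w$ and
the filtrations $X_{\leq j}$, $Y_{\leq j}$, $Z_{\leq j}$ can be recovered from
$T$ and $L$ alone. In particular, the stabiliser of $T$ in $G$ preserves these
filtrations, and tensors of this kind that belong to different words are not
isomorphic.
\end{proposition}

\begin{proof}
If $x\in X_{<h}$, then $T(x,-,-)$ vanishes on $Y_{\leq0}\times Z_{\leq0}$, so
its rank is at most $2q$. For any other $x$ the rank exceeds $2q$,
by~\ref{L1}. This recovers $X_{<h}$, and similarly $Y_{<h}$ and $Z_{<h}$.

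Let $T'$ be the restriction of $T$ to these three subspaces. Their weights are
at most $K$, and $T'$ is supported in total weight at least $2K$. Hence $T'$
depends on $Y_{\leq0}$ and $Z_{\leq0}$ only through the functionals
from~\ref{L4}. Choose $b_0\in Y_0$ and $c_L\in Z_0$ on which these functionals
are nonzero, and divide by their kernels in $Y_{\leq0}$ and $Z_{\leq0}$. The
slice $T'(x,-,-)$ becomes a square matrix $N(x)$ with rows $c_0,\ldots,c_L$ and
columns $b_0,\ldots,b_L$. For $x$ of weight $K-i$, its entry at $(c_k,b_m)$
vanishes unless
\begin{equation}\label{eq:staircase}
  \beta_m-\beta_k\geq i.
\end{equation}
So $N(x)$ is upper triangular. Let $x_0,x_1,x_2$ be the coefficients of
$a_0,a_1,a_2$ in $x$. By~\ref{L3} and~\ref{L4}, each diagonal entry of $N(x)$
is a nonzero multiple of $x_0$. Thus a general $N(x)$ is invertible. This shows
that the subspaces by which we divided are the common kernels of the slices of
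$T'$, so they depend only on $T$.

The matrix $N(x)$ is singular exactly on the hyperplane $\Pi=\{x_0=0\}$. Let
$\ell_m$ be the restriction to $\Pi$ of the entry at $(c_{m-1},b_m)$.
By~\eqref{eq:staircase} and~\ref{L3},
\[
  \ell_m\in\CC^{*}x_1\quad\text{if }w_m=1,\qquad
  \ell_m\in\CC x_1+\CC^{*}x_2\quad\text{if }w_m=2.
\]
Therefore, for general $x\in\Pi$ and any $x'\notin\Pi$, the operator
$N(x')^{-1}N(x)$ is nilpotent with a single Jordan block. The kernels of its
powers are the spans of $b_0,\ldots,b_m$. Their annihilators with respect to
$N(x')$ are the spans of $c_{m+1},\ldots,c_L$. Taking preimages, we recover the
subspaces $Y_{\leq\beta_m}$ and $Z_{\leq K-\beta_m}$ for $m=0,\ldots,L$. These
flags determine each $\ell_m$ up to a scalar. We have $w_m=1$ if and only if
$\ell_m$ is proportional to $\ell_1$. This recovers $w$, hence also $h$ and the
spaces $Y_{\leq j}$, $Z_{\leq j}$ for all $j\geq0$.

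Finally, we claim that for every $j$
\[
  X_{\leq j}=\{x\ |\ T(x,Y_{\leq k},Z_{\leq l})=0
  \text{ for all }k,l\geq0\text{ with }j+k+l<h\}.
\]
The inclusion $\subseteq$ holds as $T\in\cT_{\geq h}$. Conversely, suppose that
the top component $\bar x$ of $x$ has weight greater than $j$. By~\ref{L2},
there are homogeneous $y,z$ of nonnegative weights with
$T_h(\bar x,y,z)\neq0$. Then $j+\wt y+\wt z<h$ and
$T(x,y,z)=T_h(\bar x,y,z)\neq0$. This proves the claim. The symmetric formulas
now recover the remaining parts of the filtrations of $Y$ and $Z$.
\end{proof}

\subsection{The divisor of a word}\label{ssec:divisors}

One assumption of the divisor criterion is still to be checked. Let
$\lambda\in\fg$ act as $\wt-h/3$ on each factor. It multiplies $\cT_j$ by
$j-h$, so that $\lambda U\in\cT_{<h}$.

\begin{lemma}[Rigidity]\label{lem:rigid}
We have $\fg U\cap\cT_{<h}=\fn U+\CC\lambda U$.
\end{lemma}

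\begin{proof}
The inclusion $\supseteq$ is clear. Suppose that $\xi U\in\cT_{<h}$. The
triples in~\eqref{eq:system} have total weight at least $h$, so $\xi$ solves
this system. By~\ref{G4}, we may assume that $\xi\in\fk$. The element $\lambda$
satisfies~\eqref{eq:k} with $\theta=h/3$. After subtracting a multiple of
$\lambda$, we may assume that $\xi$ satisfies~\eqref{eq:k} with $\theta=0$. We
claim that now $\xi\in\fn$.

Suppose not, and let $\eta\neq0$ be the component of $\xi$ of the lowest degree
$e\leq0$. It satisfies~\eqref{eq:k} with $\theta=0$ as well. The component of
$\xi U$ in $\cT_{h-e}$ is $\eta U_h$, so that $\eta U_h=0$. Since $\eta$ does
not raise weights, \eqref{eq:k} shows that $\eta_X$ vanishes on $X_0$ and $X_h$
and preserves $A'$. The same holds on the other factors.

By Lemma~\ref{lem:chain}, the action of $\eta$ on $A',B',C'$ has the
form~\eqref{eq:trivial}. By~\ref{L4}, there is $z\in Z_0$ with
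$U_h(a_0,b_L,z)\neq0$. Evaluating $\eta U_h$ on this triple, we get
$\tau h+\alpha_1+\alpha_2=0$, so $\alpha_3=0$. The other two functionals
in~\ref{L4} give $\alpha_1=\alpha_2=0$, and then $\tau=0$. Thus $\eta$ vanishes
in all nonnegative weights.

Let $x\in X_{<0}$. For every anchored pair $(b,c)$ we now have
$U_h(\eta_Xx,b,c)=(\eta U_h)(x,b,c)=0$. The vector $\eta_Xx$ lies in $X_{<0}$,
and these numbers are its coordinates in the basis $x_{bc}$. So $\eta_X=0$. By
symmetry $\eta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cubical}
Let $r=2^{60}L$ with $L\geq62$. For each word $w$ there is an irreducible,
constructible, $G$-stable set $E_w^{\circ}\subseteq\sigmahat_r$ of codimension
one. Its tensors are concise and all their slices have rank at most $r-L$. The
sets $E_w^{\circ}$ are pairwise disjoint, so their closures are $2^{L-4}$
distinct prime divisors.
\end{theorem}

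\begin{proof}
We apply Proposition~\ref{prop:criterion} to the grading
of~\S\ref{ssec:grading}. Assumptions~\ref{it:transversal} and~\ref{it:rigid}
hold by Lemmas~\ref{lem:transversal} and~\ref{lem:rigid}. Suppose that
$\xi\in\fn$ annihilates $U_h$. Then $\exp(t\xi)$ fixes $U_h$ for all $t$. By
Lemma~\ref{lem:legible} and Proposition~\ref{prop:reading}, the element $\xi$
preserves all the spaces $X_{\leq j},Y_{\leq j},Z_{\leq j}$. As it raises
weights, it is zero. This gives~\ref{it:free}.

Shrink $\cZ$ so that $T_h$ is legible for all $T\in\cZ$, and let $E_w^{\circ}$
be the resulting set. By Proposition~\ref{prop:reading}, these sets are
disjoint for different words.

Let $T\in\cT_{\geq h}$ with $T_h$ legible. Applying~\ref{L2} to the top
component of a nonzero vector, we see that $T$ is concise. Every slice
$T(x,-,-)$ vanishes on $Y_{<0}\times Z_{\leq0}$. We have
$\dim Z_{\leq0}=r-q$ and $\dim Y_{<0}\geq\kappa q$, so the rank of this slice
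is at most $r-(\kappa-1)q\leq r-L$. For the other two directions, use
$X_{<0}\times Z_{\leq0}$ and $X_{<0}\times Y_{\leq0}$. In particular,
$E_w^{\circ}$ does not meet the dense open orbit $\cO$, so its codimension is
exactly one.
\end{proof}

\subsection{Other ranks and formats}\label{ssec:formats}

We pass from slices to cactus rank by the following lemma.

\begin{lemma}\label{lem:cactus}
Let $T$ be a $d$-linear form whose second and third flattenings have rank $r$.
Suppose that every bilinear form obtained by fixing all arguments of $T$ other
than the second and third has rank at most $r-L$. Then the cactus rank of $T$
is at least $r+L$.
\end{lemma}

\begin{proof}
Let $r'$ be the cactus rank. By the Cactus Apolarity
Lemma~\cite[Theorem~1.5 and \S4.1]{JJ}, we can write
\[
  T(v_1,\ldots,v_d)=\epsilon\bigl(\varphi_1(v_1)\cdots\varphi_d(v_d)\bigr),
\]
where the $\varphi_i$ are linear maps to a Gorenstein algebra of dimension at
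most $r'$, the functional $\epsilon$ is its dual generator, and the image of
each $\varphi_i$ contains an invertible element. For $i\neq2,3$, fix $v_i$ with
$\varphi_i(v_i)$ invertible. The resulting bilinear form is induced by a
nondegenerate form on the algebra, restricted to
$\im\varphi_2\times\im\varphi_3$. Both images have dimension at least $r$, so
its rank is at least $2r-r'$. Hence $2r-r'\leq r-L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\geq2^{66}$ and $L=\lfloor2^{-60}r\rfloor$, so that $L-4\geq2^{-61}r$. We
extend the divisors of Theorem~\ref{thm:cubical} in three steps.

\emph{Arbitrary rank.} Write $r=r_1+k$ with $r_1=2^{60}L$. Consider the tensors
in $\CC^r\otimes\CC^r\otimes\CC^r$ that are isomorphic to a direct sum of an
element of $E_w^{\circ}\subseteq\sigmahat_{r_1}$ and $k$ tensors of rank one.
The direct summands of a concise tensor correspond to the idempotents of its
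centroid, which is a finite-dimensional commutative algebra~\cite{JLP}. So a
concise tensor has finitely many direct sum decompositions and a unique finest
one. By uniqueness, different words still give disjoint irreducible sets. By
finiteness, we can compute their dimension by choosing a splitting of each
factor into an $r_1$-dimensional subspace and $k$ lines, and then the summands:
\[
  3(r^2-r_1^2-k)+(3r_1^2-2r_1-1)+k=3r^2-2r-1.
\]
We obtain $2^{L-4}$ prime divisors $E\subseteq\sigma_r$. Their general points
are concise and all their slices have rank at most $r-L$.

\emph{Arbitrary order.} Let $\Sigma\subseteq(\CC^r)^{\otimes d}$ be the
irreducible variety of concise tensors of border rank $r$. We use the concise
secant variety for spaces $V_1,\ldots,V_d$ of dimensions $r,r,r,1,\ldots,1$.
Its target $\sigma_r$ is the three-factor secant variety from the previous
step. The following facts are proved in~\cite[\S\S3.2, 3.4, 3.6]{JJ}.
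\begin{itemize}
  \item The map $\rho\colon c\sigma_r\to\sigma_r$ is surjective, and
    $\dim c\sigma_r=r\sum_i\dim V_i-r(d-1)-1$.
  \item There is a principal $\GL_r^{\times d}$-bundle over $c\sigma_r$ whose
    total space is open in $\Sigma\times\Phi$, where
    $\Phi=\PP\Hom(\CC^r,V_1)\times\prod_{i\geq2}\Hom(\CC^r,V_i)$. The map
    $\rho$ is induced by the restriction
    $(\widetilde T,\varphi)\mapsto[\varphi(\widetilde T)]$.
\end{itemize}
In our case $c\sigma_r$ is irreducible of dimension $3r^2-2r-1=\dim\sigma_r$.
So each $E$ is dominated by a prime divisor of $c\sigma_r$. Pull this divisor
back to the principal bundle and take the closure, to get a prime divisor
$D_E\subseteq\Sigma\times\Phi$. At a general point $(\widetilde T,\varphi)$ of
$D_E$, the tensor $\varphi(\widetilde T)$ is concise and is not a unit tensor.
Hence it has rank greater than $r$, and so does $\widetilde T$. Therefore $D_E$
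does not dominate $\Sigma$, which forces $D_E=\widetilde E\times\Phi$ for a
prime divisor $\widetilde E\subseteq\Sigma$. The divisor $\widetilde E$
determines $E$, so these $2^{L-4}$ divisors are distinct.

For general $(\widetilde T,\varphi)\in\widetilde E\times\Phi$, the maps
$\varphi_1,\varphi_2,\varphi_3$ are isomorphisms, the maps
$\varphi_4,\ldots,\varphi_d$ are general functionals, and
$[\varphi(\widetilde T)]\in E$. So a general contraction of $\widetilde T$ in
all factors other than the second and third has rank at most $r-L$. This
condition is closed, so it holds for every such contraction of every tensor in
$\widetilde E$.

\emph{Arbitrary dimensions.} Let now $\dim V_i\geq r$ for all $i$. The open
subset of $\sigma_r$ on which the flattenings with respect to all $V_i$ have
rank $r$ is a bundle over the product of the Grassmannians of $r$-planes in
$V_i$, with fibre $\PP\Sigma$. Each $\widetilde E$ is a component of the
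complement of the dense orbit in $\Sigma$, so it is $\GL_r^{\times d}$-stable.
Hence it induces a prime divisor of this bundle, and these divisors are
distinct. By Lemma~\ref{lem:cactus}, their points have cactus rank at least
$r+L$. Their closures thus lie in the proper closed subset $\partial\sigma_r$
and, being divisors, they are its irreducible components.
\end{proof}

\subsection{Concise secant varieties and class groups}\label{ssec:picard}

\begin{proof}[Proof of Corollary~\ref{cor:concise}]
The map $\rho$ is an isomorphism over the tensors whose flattenings with
respect to all $V_i$ have rank $r$. There, the tensor carried by a point of
$c\sigma_r$ is the concise form of its image. So the divisors of
Theorem~\ref{thm:main} have strict transforms in $c\sigma_r$. Their general
points have cactus rank greater than $r$ and, for $d=3$, have no invertible
slice. The Hilbert and Quot loci are open, so~\ref{it:invisible} follows.

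Let $W\to\sigma_r$ be a birational morphism from a normal projective variety.
Over each divisor from Theorem~\ref{thm:main}, choose a prime divisor of $W$
that dominates it. Suppose that an integer combination of the chosen divisors
is the divisor of a rational function $f$. The dense orbit of
$\prod_i\GL(V_i)$ in $\sigma_r$ is smooth, and $f$ has no zeros or poles on it.
So $f$ pulls back to an invertible regular function on $\prod_i\GL(V_i)$, that
is, to a constant times a product of powers of the determinants. The scalar
matrices in each $\GL(V_i)$ act trivially on $\sigma_r$, so all the exponents
vanish and $f$ is constant. Hence the chosen divisors are linearly independent
in the class group of $W$, which proves~\ref{it:picard}.
\end{proof}

{\small
\begin{thebibliography}{BLMW}

\bibitem[AF]{AF} P.~Aluffi and C.~Faber,
\emph{Limits of $\mathrm{PGL}(3)$-translates of plane curves, I and II},
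J. Pure Appl. Algebra \textbf{214} (2010).

\bibitem[BB14]{BB14} W.~Buczy{\'n}ska and J.~Buczy{\'n}ski,
\emph{Secant varieties to high degree Veronese reembeddings, catalecticant
matrices and smoothable Gorenstein schemes},
J. Algebraic Geom. \textbf{23} (2014).

\bibitem[BB15]{BB15} W.~Buczy{\'n}ska and J.~Buczy{\'n}ski,
\emph{On differences between the border rank and the smoothable rank of a
polynomial}, Glasg. Math. J. \textbf{57} (2015).

\bibitem[BI]{BI} P.~B{\"u}rgisser and C.~Ikenmeyer,
\emph{Fundamental invariants of orbit closures}, J. Algebra \textbf{477} (2017).

\bibitem[BL]{BL} J.~Buczy{\'n}ski and J.~M. Landsberg,
\emph{On the third secant variety}, J. Algebraic Combin. \textbf{40} (2014).

\bibitem[BLMW]{BLMW} P.~B{\"u}rgisser, J.~M. Landsberg, L.~Manivel and J.~Weyman,
\emph{An overview of mathematical issues arising in the geometric complexity
theory approach to $\mathrm{VP}\neq\mathrm{VNP}$},
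SIAM J. Comput. \textbf{40} (2011).

\bibitem[Er]{Er} E.~Ercan,
\emph{Counterexamples to Haiman's conjectures in every dimension greater than
two}, arXiv:2611.41207 (2026).

\bibitem[HL]{HL} J.~H{\"u}ttenhain and P.~Lairez,
\emph{The boundary of the orbit of the 3-by-3 determinant polynomial},
C. R. Math. Acad. Sci. Paris \textbf{354} (2016).

\bibitem[HMV]{HMV} H.~Huang, M.~Micha{\l}ek and E.~Ventura,
\emph{Vanishing Hessian, wild forms and their border VSP},
Math. Ann. \textbf{378} (2020).

\bibitem[Je]{Je} J.~Jelisiejew,
\emph{Elementary components of Hilbert schemes of points},
J. Lond. Math. Soc. (2) \textbf{100} (2019).

\bibitem[JJ]{JJ} J.~Jagie{\l}{\l}a and J.~Jelisiejew,
\emph{Unrestrictions and concise secant varieties}, arXiv:2604.24879 (2026).

\bibitem[JLP]{JLP} J.~Jelisiejew, J.~M. Landsberg and A.~Pal,
\emph{Concise tensors of minimal border rank}, Math. Ann. \textbf{388} (2024).

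\bibitem[Pi]{Pi} H.~Pinkham,
\emph{Deformations of algebraic varieties with $\mathbb{G}_m$ action},
Ast{\'e}risque \textbf{20} (1974).

\end{thebibliography}
}

\end{document}
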